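# A short proof of the invariance of framed Floer homology

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lidman's framed Floer homology is the $E_2$ page of the link surgery hypercube. We prove its invariance without any moves on hyperboxes and without any surgery theorem. The tool is a description of free stabilization as a mapping cone, valid for every variable and compatible with every edge of the cube. It removes the dependence on the complete system, the free basepoints, the colouring and the variable set to zero. The only other choice in the original statement is the number of basepoints on each link component, and we show that independence of that choice is false.

## 1. Introduction

Let $(L,\Lambda)$ be an oriented framed $\ell$-component link in an integral homology sphere $Y$, and let $\mathfrak s$ be a Spin$^c$ structure on $Y_\Lambda(L)$. We work over $\mathbb F=\mathbb Z/2$.

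From a complete system of hyperboxes $\mathcal H$ for $L$, Manolescu and Ozsváth [MO] build a hypercube of chain complexes. Lidman [L] calls the $E_1$ page of its hat version $\widehat{FFC}(\mathcal H,\Lambda,\mathfrak s)$. The homology of this page is framed Floer homology, $\widehat{FFH}$. The definition involves three choices:

- the system $\mathcal H$, which has some number $m_K\ge1$ of basepoint pairs on each component $K$, and some number $b$ of free basepoints;
- a colouring, which merges the $n=\ell+b$ variables into $p$ variables;
- the variable that is set to zero.

Lidman's main theorem [L, Theorem 1.2] states that these choices affect $\widehat{FFH}$ only by tensor factors $H^*(S^1)$. We prove the following.

**Theorem 1.** *There is a complex $\widehat E(L,\Lambda,\mathfrak s;m)$, whose isomorphism type depends only on the isotopy class of $(L,\Lambda)$, on $\mathfrak s$ and on $m=(m_K)$, such that for every complete system, colouring and choice of variable,*
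$$\widehat{FFC}(\mathcal H,\Lambda,\mathfrak s)\;\cong\;\widehat E(L,\Lambda,\mathfrak s;m)\otimes H^*(S^1)^{\otimes(n-p)}.$$
*The isomorphism is a product of graded isomorphisms, one at each vertex of the cube. In particular, the stable isomorphism type of $\widehat{FFH}$, computed from any link-minimal system (all $m_K=1$), is an invariant of $(L,\Lambda,\mathfrak s)$.*

The only choice left is $m$, and no proof can remove it.

**Proposition 2.** *With the definitions of [L], the framed Floer homology of the $0$-framed unknot has rank $2$ when $m=1$ and rank $0$ when $m=2$.*

So Lidman's statement needs this one correction, and Theorem 1 proves all the rest of it. The defect comes from the early preprint of [MO] on which [L] is based. The published version keeps the same complex for link-minimal systems and uses a different complex for the others. We follow the definitions of [L] and do not treat that later complex.

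**Previous proofs.** Lidman reruns the Manolescu–Ozsváth invariance argument while tracking the filtration. This requires their list of moves connecting complete systems, and a map of hypercubes for each move. To change the variable, he also uses the large surgery theorem and a splitting lemma. The published argument in [MO] needs a further move, the trajectory $\alpha$-slide, as Zemke pointed out.

Later results cover the bordered surgery modules [Z4, Theorem 9.1], changes of trajectories [Z3, Theorem 13.1], and naturality for meridional systems [HMSZ, Theorem 1.13]. These concern the entire hypercube, so they must control higher polygons and higher homotopies.

**What is new.** We use only the vertices and edges of the cube. Every square needs to commute only up to some homotopy, with no compatibility between the homotopies. The inputs are four standard facts about ordinary Heegaard diagrams, stated in §2.2. None concerns surgery or hyperboxes. We also do not use the naturality theorem of [JTZ], only its preliminary lemmas on triangle maps.

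The proof occupies §§3–4, and it makes no claim about pages beyond $E_2$. Section 5 proves Proposition 2. Section 6 gives a short proof of Lidman's companion theorem that $\widehat{FFH}$ is not an invariant of $Y_\Lambda(L)$.

The operator $h$ used below is the relative homology action of Ni [N] and Zemke [Z1]. The idea of studying basepoint motion through this action and free stabilization is Zemke's. Lemma 5 is the analogue, for links in homology spheres, of his formula for the $\pi_1$-action [Z1, Theorem D]. We prove it directly.

## 2. Definitions and standard facts

### 2.1. Link Floer complexes

A *diagram* $D$ is an admissible multi-pointed Heegaard diagram $(\Sigma,\boldsymbol\alpha,\boldsymbol\beta,\mathbf w,\mathbf z)$ for a link in $Y$, with a generic almost complex structure. The components $A_1,\dots,A_k$ of $\Sigma\setminus\boldsymbol\alpha$ are numbered. The component $A_j$ contains $w_j$, and it also contains $z_j$ unless $w_j$ is free.

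Let $X(D)$ be the link Floer complex, over the polynomial ring in the following variables. Each free basepoint $w_j$ has a variable $U_j$. On a link component $K$, every $w$ has the variable $u_K$ and every $z$ has the variable $v_K$. For $w_j\in K$ we write $U_j=u_Kv_K$.

The complex has Maslov gradings $\mathrm{gr}_w,\mathrm{gr}_z$ and an Alexander multigrading. All maps and homotopies are linear and homogeneous. We write $F\simeq G$ if $F+G=[\partial,H]$ for some $H$, even when $F$ and $G$ are not chain maps.

The *reduction* $r_{+K}D$ erases the $z$'s on $K$. The reduction $r_{-K}D$ erases the $w$'s on $K$ and renames each $z_j$ on $K$ as $w_j$. Setting $v_K=1$, respectively $u_K=1$, gives chain maps
$$\rho_{\pm K}:X(D)\to X(r_{\pm K}D).$$
In the target, the variables of the basepoints that came from $K$ are set equal.

### 2.2. Four standard facts

Write $D\sim D'$ if the two diagrams have the same pointed surface and their curves differ by isotopies and handleslides avoiding the basepoints.

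**(F1) Transition maps** [JTZ, §9], [Z2, §3]. If $D\sim D'$, there is a homotopy equivalence $\Psi:X(D)\to X(D')$. It is a composite of continuation maps and of triangle maps with a top generator $\Theta$ at one corner. Up to homotopy it is independent of choices, and composites of transition maps are transition maps. If a diffeomorphism $f$ is isotopic to the identity relative to *all* basepoints, then the tautological map $f_*:X(D)\to X(fD)$ is homotopic to $\Psi$.

**(F2) Stabilizations** [OS1, §10], [OS2, §6], [JTZ, §9], [Z1, §5], [Z2, §§5, 7]. Let $D^+$ be obtained at a generic point $q\in\Sigma$ by one of the following:

- (a) an index one/two stabilization;
- (b) a *free stabilization*, which makes $q$ a free basepoint with a new variable $T$, and adds small $\alpha$- and $\beta$-circles around $q$ meeting twice.

For a stretched neck, adjoining the new intersection point (the top one in case (b)) gives a map $S:X(D)\to X(D^+)$. It is a homotopy equivalence over the ground ring of $D$. If $D_1\sim D_2$, then $D_1^+\sim D_2^+$ and $\Psi S\simeq S\Psi$.

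**(F3) Reidemeister–Singer** [J, Proposition 2.15]. Suppose two diagrams represent isotopic oriented links, with equally many free basepoints and equally many basepoints on corresponding components. After index one/two stabilizations and a diffeomorphism, they are related by $\sim$.

**(F4) Boundary degenerations** [OS2, §5]. Suppose $k\ge2$. Apart from broken discs, the ends of index-two moduli spaces of discs are boundary degenerations. Each component of $\Sigma\setminus\boldsymbol\alpha$ or $\Sigma\setminus\boldsymbol\beta$ contributes one such end modulo $2$ at each generator.

Results stated for links also cover free basepoints, by regarding a free basepoint as a small unknot with $v=1$. Diffeomorphisms and reductions preserve curve counts and top generators, so they carry transition maps to transition maps. Reductions also commute with $S$.

A *move* from $D$ to $D'$ is a diffeomorphism $f$ of $\Sigma$ such that

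- $f$ is isotopic to the identity relative to the basepoints *on the link*, while free basepoints may travel;
- $fD\sim D'$, with the numbering respected.

It induces a homotopy equivalence $f_\sharp=\Psi f_*$. Inverses and composites of moves are moves, and a move between diagrams is also a move between their reductions. By (F1), $(gf)_\sharp\simeq g_\sharp f_\sharp$, and an isotopy of $f$ relative to all basepoints changes $f_\sharp$ only by a homotopy.

The tracks of the free basepoints miss a generic point $q$. By isotopy extension, we may therefore take $f$ to be the identity near $q$. It is then also a move between the diagrams stabilized at $q$, and (F2) gives
$$f_\sharp S\simeq Sf_\sharp. \tag{1}$$

### 2.3. The framed Floer complex

We use only the following part of a complete system, which we call a *skeleton*:

- a diagram $D_N$ for each sublink $N\subseteq L$, all on one surface;
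- a move $f_{N,\pm K}$ from $r_{\pm K}D_N$ to $D_{N-K}$, for each component $K\subseteq N$ and each sign.

In the notation of [L], $D_N=\mathcal H^N$. The move comes from the one-dimensional hyperbox $\mathcal H^{N,\pm K}$ and the surface isotopies at its ends. It respects the numbering because the trajectories of a complete system join $z_j$ to $w_j$. The edge maps are
$$\Phi^{\pm K}=(f_{N,\pm K})_\sharp\circ\rho_{\pm K}.$$

In every $X(D_N)$, identify the $U_j$ that belong to the same component of $L$. Complete over the resulting power series ring $R$ in $n$ variables. Linear maps and homotopies survive both operations.

Recall that $\mathfrak s$ is a class in the lattice $\mathbb H(L)$ of Alexander gradings, modulo the framing vectors $\Lambda_K$. Form the directed graph with vertices $(N,s)$, for $N\subseteq L$ and $s\in\mathfrak s$, and with arrows
$$(N,s)\xrightarrow{\ \Phi^{+K}\ }(N-K,s),\qquad (N,s)\xrightarrow{\ \Phi^{-K}\ }(N-K,s+\Lambda_K).$$
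At $(N,s)$ place the summand of $X(D_N)$ in Alexander grading
$$\psi^{L-N}(s)=\big(s_K-\tfrac12\operatorname{lk}(K,L-N)\big)_{K\subseteq N}.$$

These summands are the complexes $\mathfrak A^-$ of [L]. Indeed, let $a_K(x)$ denote the Alexander gradings of a generator $x$. The summand in grading $t$ is $R$-free on the elements
$$x\prod_K u_K^{\max(a_K(x)-t_K,\,0)}\,v_K^{\max(t_K-a_K(x),\,0)}.$$
In this basis, $\partial$ and $\rho_{\pm K}$ are exactly the differential and the inclusion maps of [L, §2].

An *array* $\mathcal X$ is any assignment of complexes to the vertices of this graph and chain maps to its arrows. Let $E(\mathcal X)$ be the product of the vertex homologies, equipped with the sum of the maps induced by the arrows. For the array just constructed, the definition in [L] reads
$$\widehat{FFC}(\mathcal H,\Lambda,\mathfrak s)=E(\mathcal X/I). \tag{2}$$
Here $I$ is generated by $n-p+1$ independent linear forms. One is the variable $U_c$ that is set to zero. The others are sums $U_i+U_j$ that impose the colouring.

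Write $\mathcal X\approx\mathcal X'$ if there are $R$-linear homotopy equivalences at the vertices that commute with each arrow up to homotopy. This equivalence relation is preserved by change of ring and by tensoring with an $R$-complex. It implies $E(\mathcal X)\cong E(\mathcal X')$.

## 3. Three lemmas about diagrams

Fix $i\ne j$ and a generic path $\lambda\subset\Sigma$ from $w_i$ to $w_j$. Let $h=h_\lambda$ count the same discs $\phi$ as $\partial$, with the extra weight $\lambda\cdot\partial_\alpha\phi\in\mathbb F$. Here $\partial_\alpha\phi$ is the part of the boundary of the domain that lies on $\boldsymbol\alpha$.

**Lemma 3.** *We have $[\partial,h]=U_i+U_j$. Up to homotopy, $h$ is independent of $\lambda$ and commutes with reductions and moves.*

*Proof.* Weights add when discs are concatenated. So the weighted count of broken index-two discs is $[\partial,h]$. By (F4), this equals the weighted count of boundary degenerations. A $\beta$-degeneration has weight zero. The degeneration $A_r$ contributes $(\lambda\cdot\partial A_r)U_r$, and $\lambda\cdot\partial A_r=1$ exactly when $r\in\{i,j\}$. This proves the formula.

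Two choices of $\lambda$ differ by a closed curve $\gamma$. Let $P$ be the difference of two domains with the same endpoints. The class $[\partial_\alpha P]=-[\partial_\beta P]\in H_1(\Sigma)$ lies in the spans of both $\boldsymbol\alpha$ and $\boldsymbol\beta$. Since $H_1(Y)=0$, these spans meet trivially, so $\gamma\cdot\partial_\alpha P=0$. Hence there is a function $c$ on generators with
$$\gamma\cdot\partial_\alpha\phi=c(x)+c(y)\qquad\text{for all }\phi\in\pi_2(x,y).$$
The map $x\mapsto c(x)x$ is a homotopy between the two versions of $h$.

In particular, $f_*h_\lambda=h_{f\lambda}f_*\simeq hf_*$. For a reduction we keep the same path. If its endpoint $w_r$ is erased, we prolong it to $z_r$ inside $A_r$, which changes no weight.

It remains to treat a continuation map or triangle map $F$. Weight the curves defining $F$ by the intersection of $\lambda$ with all their boundary on $\alpha$-type curves. Let $F_\lambda$ be the weighted count. The ends of one-dimensional moduli spaces give
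$$hF+Fh=[\partial,F_\lambda]+F',$$
where $F'$ occurs only for triangle maps. It is the triangle map with $\Theta$ replaced by the weighted count $\Theta'$ of bigons leaving $\Theta$. It suffices to show that $\Theta'$ is a boundary, since then $F'\simeq0$.

If $\boldsymbol\beta$ is being changed, these bigons have weight zero. If $\boldsymbol\alpha$ is being changed, they have weight $\lambda\cdot\partial\phi=n_{w_i}(\phi)+n_{w_j}(\phi)$. Let $B_r$ count these bigons with weight $n_{w_r}$, divided by the variable at $w_r$. It is a chain map by the count of ends above, because the two degenerations through $w_r$ cancel. It raises $\mathrm{gr}_w$ by one, while $\Theta$ lies in the top degree of the homology. So $B_i\Theta$ and $B_j\Theta$ are boundaries, and so is their linear combination $\Theta'$. ∎

For a ring element $a$, let $\kappa(a)$ be the complex with basis $1,\theta$ and differential $\partial\theta=a$.

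Let $D^+$ be a free stabilization of $D$ at $q$. Choose *any* basepoint $w_j$ of $D$, and let $h$ be the operator of a path from $q$ to $w_j$. Extend $S$ linearly over $T$, and define
$$\sigma:X(D)[T]\otimes\kappa(T+U_j)\to X(D^+),\qquad \sigma(x+y\theta)=Sx+hSy.$$

**Lemma 4.** *The map $\sigma$ is a $T$-linear homotopy equivalence. Suppose $G:X(D_1)\to X(D_2)$ and $F:X(D_1^+)\to X(D_2^+)$ are chain maps with $FS\simeq SG$ and $Fh\simeq hF$. Then $F\sigma\simeq\sigma(G\otimes1)$.*

*Proof.* Put $a=T+U_j$. Since $[\partial,h]=a$, the map $\sigma$ is a chain map. The inclusion $X(D)\to X(D)[T]\otimes\kappa(a)$ is a quasi-isomorphism, and its composite with $\sigma$ is $S$. So $\sigma$ is a quasi-isomorphism by (F2).

Both sides are finitely generated free graded complexes over a polynomial ring, and all variables have negative degree in $\mathrm{gr}_w+\mathrm{gr}_z$. Hence $\sigma$ is a homotopy equivalence.

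Write $FS+SG=[\partial,P]$ and $Fh+hF=[\partial,Q]$. Set
$$H(x+y\theta)=Px+(hP+QS)y.$$
Then $[\partial,H]x=FSx+SGx$, and
$$[\partial,H](y\theta)=aPy+h(FS+SG)y+(Fh+hF)Sy+aPy=FhSy+hSGy.$$
Thus $[\partial,H]=F\sigma+\sigma(G\otimes1)$. ∎

**Lemma 5.** *Any two moves from $D$ to $D'$ induce homotopic maps.*

*Proof.* It suffices to show $f_\sharp\simeq1$ for a move $f$ from $D$ to itself. By (1) and (F2), we may check this after a free stabilization. So assume $k\ge2$.

By the Birman exact sequence [B], $f$ is isotopic, relative to all basepoints, to a product of point pushes. Each pushes one free basepoint $q$ around a loop that avoids the other basepoints. We show that each such push $g$ satisfies $gD\sim D$ and $g_\sharp\simeq1$. We may take $g$ to be the identity near $q$. By (F1), we may replace $D$ by any diagram related to it by $\sim$.

The component of $\Sigma\setminus\boldsymbol\alpha$ containing $q$ is planar and contains no other basepoint. Since $k\ge2$, one of its boundary curves borders another component. Slide this curve over the remaining boundary curves until it is a small circle around $q$. Do the same for $\boldsymbol\beta$. After an isotopy to ensure admissibility, we may thus assume that $D=D_0^+$ is a free stabilization at $q$.

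The push $g$ is isotopic to the identity relative to all basepoints of $D_0$. So $gD_0\sim D_0$, and $g_\sharp\simeq1$ on $X(D_0)$ by (F1). Then (F2) gives $gD\sim D$ and $g_\sharp S\simeq S$. Lemma 3 gives $g_\sharp h\simeq hg_\sharp$. Lemma 4, with $G=1$, now gives $g_\sharp\sigma\simeq\sigma$. Since $\sigma$ is a homotopy equivalence, $g_\sharp\simeq1$. ∎

## 4. Proof of Theorem 1

**Step 1: only the top diagram matters.** Suppose two skeleta have $D_L\sim D'_L$. Choose moves $e_N$ from $D_N$ to $D'_N$ by descending induction. Start with $e_L=\mathrm{id}$. For each smaller sublink, choose one way of writing it as $N-K$, and set
$$e_{N-K}=f'_{N,+K}\,e_N\,f_{N,+K}^{-1}.$$

For every $N$, every $K\subseteq N$ and either sign, both $e_{N-K}f_{N,\pm K}$ and $f'_{N,\pm K}e_N$ are moves from $r_{\pm K}D_N$ to $D'_{N-K}$. By Lemma 5 they induce homotopic maps. Composing with $\rho_{\pm K}$ gives
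$$(e_{N-K})_\sharp\,\Phi^{\pm K}\simeq\Phi'^{\,\pm K}\,(e_N)_\sharp .$$
Hence $\mathcal X\approx\mathcal X'$.

**Step 2: stabilizations.** Arrange that all moves of a skeleton are the identity near one generic point $q$. Stabilize every $D_N$ at $q$. This gives a new skeleton, with array $\mathcal X^+$. By (1), $S$ commutes with every edge map up to homotopy.

For an index one/two stabilization, this already says $\mathcal X^+\approx\mathcal X$. For a free stabilization, $h$ also commutes with every edge map up to homotopy, by Lemma 3. So Lemma 4 gives
$$\mathcal X^+\;\approx\;\mathcal X[[T]]\otimes\kappa(T+U_j)\qquad\text{for every }j. \tag{3}$$

**Step 3: the variable and the free basepoints.** Set $T=0$ in (3). The projection $\mathcal X\otimes\kappa(U_j)\to\mathcal X/U_j$ commutes with the arrows and is a quasi-isomorphism at each vertex. Therefore
$$E(\mathcal X/U_j)\cong E(\mathcal X^+/T).$$
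So the left side is independent of $j$. Call it $\widehat E(\mathcal X)$. Since $T$ is one of the variables of $\mathcal X^+$, the same formula says $\widehat E(\mathcal X)\cong\widehat E(\mathcal X^+)$.

Now take two skeleta for isotopic links, with the same $m$. Add free basepoints until their numbers agree, and apply (F3). The diffeomorphism in (F3) transports a whole skeleton. By Steps 1 and 2, the two complexes $\widehat E$ are isomorphic. This defines $\widehat E(L,\Lambda,\mathfrak s;m)$.

**Step 4: the colouring.** Compare (3) for two indices $i$ and $j$, and set $T=U_i$. This gives
$$\mathcal X\otimes\kappa(U_i+U_j)\;\approx\;\mathcal X\otimes\kappa(0)\;=\;\mathcal X\otimes H^*(S^1). \tag{4}$$

The generators $U_c,a_1,\dots,a_{n-p}$ of the ideal $I$ in (2) form a regular sequence. Hence
$$\widehat{FFC}(\mathcal H,\Lambda,\mathfrak s)\cong E\big(\mathcal X\otimes\kappa(a_1)\otimes\dots\otimes\kappa(a_{n-p})\otimes\kappa(U_c)\big).$$
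Each $a_r$ has the form $U_i+U_j$. Applying (4) to one factor at a time turns the right side into $\widehat E(\mathcal X)\otimes H^*(S^1)^{\otimes(n-p)}$.

Every map used acts vertex by vertex and preserves the Maslov grading, with $\theta$ in degree $-1$. ∎

**Remark.** Step 4 needs the homotopies $h$ to commute with the edge maps. Knowing that the variables agree on vertex homology is not enough, contrary to [L, Lemma 5.1(2)].

For example, over $\mathbb F[[U_1,U_2]]$ let $C$ be the one-dimensional cube $\kappa(U_2)\to\kappa(U_2)$ given by $\theta\mapsto1$ and $1\mapsto0$. Then $U_2$ acts by zero on $E_1(C/U_1)$. But $E_2(C/U_1)$ and $E_2(C/(U_1,U_2))$ both have rank $2$.

## 5. Proof of Proposition 2

For $m=1$, use a diagram with one generator. At $s=0$ both edge maps are the identity, and they cancel. At $s\neq0$ exactly one of them survives setting $U=0$. So $\widehat{FFH}$ has rank $2$.

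For $m=2$, let $\Sigma=S^2$. Let $\alpha$ be the equator, and let $\beta$ be a great circle through the poles. They meet in two points $x,y$ and cut out four bigons. Place $w_1,z_1,w_2,z_2$ at the centres of the bigons, in cyclic order, with $w_1,z_1$ in the northern hemisphere. This is an admissible diagram $D$ for the unknot $K$.

Name the generators so that the two $w$-bigons go from $x$ to $y$. The two $z$-bigons then go from $y$ to $x$. The bigons cancel in pairs, so $\partial=0$. Also $a_K(y)=a_K(x)+1$.

Take $D_\emptyset=r_{+K}D$, with the identity as the positive move. Rotation by $\pi$ about the polar axis carries $r_{-K}D$ exactly onto $r_{+K}D$. It moves each $z_j$ to $w_j$ along a trajectory disjoint from $\alpha$. These data form a complete system.

The rotation exchanges $x$ and $y$. This exchange is also forced by the gradings, since $x$ is the top generator of $r_{-K}D$ and $y$ is the top generator of $r_{+K}D$.

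Put $t=s-a_K(y)\in\mathbb Z$. Then
$$\Phi^{+K}x=U^{\max(-t-1,0)}x,\qquad \Phi^{+K}y=U^{\max(-t,0)}y,$$
$$\Phi^{-K}x=U^{\max(t+1,0)}y,\qquad \Phi^{-K}y=U^{\max(t,0)}x.$$
For framing $0$, the two maps have the same target. At $U=0$, their sum has the matrix
$$\begin{pmatrix}\mathbf 1_{t\ge-1}&\mathbf 1_{t\le0}\\ \mathbf 1_{t\le-1}&\mathbf 1_{t\ge0}\end{pmatrix}$$
in the basis $x,y$. Its determinant is $\mathbf 1_{t\ge0}+\mathbf 1_{t\le-1}=1$ for every $t$. So $\widehat{FFH}=0$ in every Spin$^c$ structure. ∎

The step of [L] that fails here is invariance under index zero/three *link* stabilization. The two copies of the complex created by that move lie in different Alexander gradings.

## 6. Dependence on the surgery presentation

Here systems are link-minimal and maximally coloured, so the surgery theorem of [MO] applies. We detect a higher differential with a cobordism map, as in [L, §11]. For related computations with the Borromean rings, see [GLLM].

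**Proposition 6** (cf. [L, Theorem 1.5]). *The $(-1)$-framed left-handed trefoil and the $(-1,-1,-1)$-framed Borromean rings present the same manifold, but their framed Floer homologies have different ranks.*

*Proof.* Both present the Poincaré sphere $M$, oriented so that $\widehat{HF}(M)=\mathbb F$ lies in degree $2$ [OS3]. For a knot the spectral sequence stops at $E_2$, so the trefoil gives rank $1$.

For the Borromean rings, each vertex $(\emptyset,s)$, with $s\in\mathbb Z^3$, has homology $\mathbb F$. Each component $K$ is unknotted. So $(K,s)$ has homology $\mathbb F$, the map $\Phi^{+K}$ is nonzero exactly when $s_K\ge0$, and $\Phi^{-K}$ is nonzero exactly when $s_K\le0$. The latter map lowers $s_K$ by one.

It follows that the sum of the coordinates at the eight vertices $(\emptyset,s)$ with $s\in\{-1,0\}^3$ vanishes on the image of $d_1$. Hence the generator $\xi$ at $(\emptyset,0)$ is nonzero in $\widehat{FFH}$.

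By [MO, §14], the inclusion of this vertex into the total complex induces a Spin$^c$ cobordism map $\widehat{HF}(S^3)\to\widehat{HF}(M)$ of the surgery trace. The intersection form is $\langle-1\rangle^{3}$, so this map has degree $(c_1^2+3)/4\le0$. Its target lies in degree $2$, so it vanishes.

Thus $\xi$ is killed by a higher differential, and $\operatorname{rk}\widehat{FFH}>\operatorname{rk}\widehat{HF}(M)=1$. ∎
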